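\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[T1]{fontenc}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\pl}{\underline{p}}
\newcommand{\pu}{\overline{p}}
\newcommand{\claim}[1]{\medskip\noindent{\bf #1.}}
\newcommand{\QED}{\hfill$\blacksquare$\medskip}

\begin{document}

\title{On Choquard equations \\ with nonsymmetric nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent We look for radial solutions of the nonlocal equation
\begin{equation}\label{eq_abstract}
-\Delta u+\mu u=(I_\alpha*F(u))F'(u)\quad\hbox{in $\R^N$},\tag{P}
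\end{equation}
where $N\geq2$, $\mu>0$, $I_\alpha$ is the Riesz potential of order $\alpha\in(0,N)$, and $F\in C^1(\R)$ satisfies growth conditions of Berestycki--Lions type. No symmetry, sign or monotonicity is required of $F$. We show that \eqref{eq_abstract} has an unbounded sequence of radial solutions as soon as $F$ is not identically zero on either half-line. This removes the hypothesis ``$F$ even or odd'' from the multiplicity theorem of \cite{CGT2}. If also $F'(t)=O(t)$ at the origin, we obtain for every $k$ two radial solutions with exactly $k$ nodes, and the condition on the two half-lines is necessary as well.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec_intro}

The subject of this paper is the Choquard equation
\begin{equation}\label{eq_main}
-\Delta u+\mu u=(I_\alpha*F(u))f(u)\quad\hbox{in $\R^N$},
\end{equation}
with $N\geq2$, $\mu>0$, $\alpha\in(0,N)$, $f=F'$ and
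$$I_\alpha(x):=\frac{\Gamma(\frac{N-\alpha}{2})}{2^\alpha\pi^{N/2}\Gamma(\frac\alpha2)}\,\frac1{|x|^{N-\alpha}}.$$
Its weak solutions in $H^1(\R^N)$ are the critical points of the energy
$$\mc J(u):=\frac12\int_{\R^N}\big(|\nabla u|^2+\mu u^2\big)\,dx-\frac12\int_{\R^N}(I_\alpha*F(u))F(u)\,dx.$$

For $N=3$, $\alpha=2$ and $F$ quadratic, \eqref{eq_main} is Pekar's model of the polaron and the stationary Schr\"odinger--Newton equation; see the survey \cite{MV2}. In this case the ground state was studied by Lieb \cite{Lie}, and infinitely many radial solutions were found by Lions \cite{Lio}. These excited states can be listed by their number of nodes \cite{TM}. For $F(t)=|t|^p$ and certain ranges of $p>2$, radial solutions with prescribed nodes were constructed in \cite{HYY,GG}. Odd solutions and least action nodal solutions were obtained in \cite{GV}.

\smallskip

For general nonlinearities, in the spirit of Berestycki and Lions \cite{BL}, ground states are due to Moroz and Van Schaftingen \cite{MV1}. See \cite{BV} for $N=2$, \cite{CGT1} for the fractional Laplacian and \cite{CCD} for superpositions of operators. The existence of a ground state needs no symmetry of $F$. Infinitely many radial solutions were obtained by Cingolani, Gallo and Tanaka \cite{CGT2,CGT3} under the additional hypothesis that $F$ is even or odd. This makes $\mc J$ even, so that symmetric minimax methods apply.

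For the local equation $-\Delta u=g(u)$, evenness of the energy is known to be unnecessary in wide classes of problems. Radial solutions with prescribed nodes can be found by shooting \cite{JK,MTW}, or by gluing one-signed solutions on annuli \cite{Str,BW}. It is natural to ask whether the symmetry can be dropped for \eqref{eq_main} too. To our knowledge this was open under Berestycki--Lions conditions. We also know of no result on prescribed nodes under these conditions, even for symmetric $F$.

\medskip

We answer this question. Put $\pl:=\frac{N+\alpha}{N}$ and $\pu:=\frac{N+\alpha}{N-2}$; when $N=2$, let $\pu$ be any number larger than $\pl$. Our hypotheses are:
\begin{itemize}
\item[(f1)] $f\in C(\R,\R)$;
\item[(f2)] $|tf(t)|\leq C\big(|t|^{\pl}+|t|^{\pu}\big)$ for all $t\in\R$;
\item[(f3)] $F(t)=\int_0^tf$ satisfies $F(t)=o(|t|^{\pl})$ as $t\to0$ and $F(t)=o(|t|^{\pu})$ as $|t|\to\infty$;
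\item[(f4)] there are $t_-<0<t_+$ with $F(t_-)\neq0$ and $F(t_+)\neq0$.
\end{itemize}
For $N\geq3$, (f1)--(f3) are the conditions of \cite{MV1}, and (f4) is the nontriviality condition of that paper imposed on each half-line. The two halves of $F$ may be unrelated. For instance, one may take $F(t)=t^{p}$ for $t>0$ and $F(t)=\pm|t|^{p'}$ for $t<0$, with any $p,p'\in(\pl,\pu)$. Bounded and sign-changing functions $F$ are allowed too.

\begin{Theorem}\label{th_infinite}
Assume \textnormal{(f1)--(f4)}. For every integer $k\geq0$, equation \eqref{eq_main} has a nontrivial radial solution $u_k\in H^1(\R^N)\cap C^2(\R^N)$ which changes sign at most $k$ times as a function of $|x|$ and satisfies the Pohozaev identity
\begin{equation}\label{eq_Poh}
(N-2)\norm{\nabla u_k}_2^2+N\mu\norm{u_k}_2^2=(N+\alpha)\int_{\R^N}(I_\alpha*F(u_k))F(u_k)\,dx.
\end{equation}
Moreover $\mc J(u_k)\to+\infty$. In particular, \eqref{eq_main} has infinitely many radial solutions.
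\end{Theorem}

One half-line is not enough. If $N=3$, $\alpha=2$ and $F(t)=\max\{t,0\}^2$, every nontrivial solution is positive, and there is only one up to translations \cite{Lie,MZ}.

The number of nodes can be prescribed exactly under the further condition
\begin{itemize}
\item[(f5)] $\limsup_{t\to0}|f(t)/t|<+\infty$.
\end{itemize}

\begin{Theorem}\label{th_nodes}
Assume \textnormal{(f1)--(f3)} and \textnormal{(f5)}. The following are equivalent:
\begin{itemize}
\item[(a)] \textnormal{(f4)} holds;
\item[(b)] equation \eqref{eq_main} has a sign-changing weak solution in $H^1(\R^N)$;
\item[(c)] for every $k\geq0$ and $\sigma\in\{+1,-1\}$ there is a radial solution $u_k^\sigma\in H^1(\R^N)\cap C^2(\R^N)$ with $\sigma u_k^\sigma(0)>0$, whose profile has exactly $k$ zeros, all simple.
\end{itemize}
The solutions in \textnormal{(c)} can be chosen so that \eqref{eq_Poh} holds and $\mc J(u_k^\sigma)\to+\infty$ as $k\to\infty$.
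\end{Theorem}

The usual methods meet three obstacles here. First, for general $\alpha$ the potential $I_\alpha*F(u)$ at one radius depends on $u$ at all radii, so there is no initial value problem to shoot from. Second, the nodal regions interact, and without monotonicity there is no Nehari manifold on which to glue them. Third, $\mc J$ is not even, and its Palais--Smale sequences are not known to be bounded.

Our starting remark is that \emph{the number of sign changes is invariant under $u\mapsto-u$ even when the energy is not}. We build a continuous map which lowers the energy on the Pohozaev set and creates no sign changes. It consists of one semi-implicit step of the heat flow followed by a dilation. On functions with fewer than $k$ sign changes, the first $k$ moments cannot vanish together. The moments therefore define a topological degree, which our map preserves. Borsuk's theorem is applied only to the initial family of functions, which can be chosen odd whatever $F$ is.

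\smallskip

Several ingredients come from earlier work. Dilations were introduced as an extra variable in minimax arguments by Jeanjean \cite{Jea}, and the Palais--Smale--Pohozaev condition by Hirata and Tanaka \cite{HT}. From \cite[Section 3]{CGT1} we take the identity \eqref{eq_bound}, which bounds the norm on the Pohozaev set, and the maximization along dilation paths. Parabolic flows and the zero number were used to find radial nodal solutions in \cite{CMT,WW}, and for a nonlocal equation with an odd nonlinearity in \cite{Ian}. The energy inequality for semi-implicit schemes is standard \cite{ES}, and the relation between moments and sign changes is classical \cite{Kar}.

\medskip

Section \ref{sec_prelim} fixes the notation and approximates $F$ by smooth truncated functions. In Section \ref{sec_trunc} we solve the truncated problems with a prescribed number of nodes. In Section \ref{sec_infinite} we remove the truncation and prove Theorem \ref{th_infinite}. Theorem \ref{th_nodes} is proved in Section \ref{sec_nodes}.

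\section{Preliminaries}\label{sec_prelim}

Let $H:=H^1_r(\R^N)$ be the space of radial functions in $H^1(\R^N)$, with
$$\langle u,v\rangle:=\int_{\R^N}(\nabla u\cdot\nabla v+\mu uv)\,dx,\qquad\norm u^2:=\langle u,u\rangle.$$
We identify a radial function with its profile on $[0,\infty)$, and write $u_t:=u(\cdot/t)$ for $t>0$. Let $C_0$ be the space of continuous functions vanishing at infinity. The set $X:=H\cap C_0$ always carries the topology of $H$. By averaging over rotations, it suffices to test \eqref{eq_main} with radial functions when $u$ is radial.

Set
$$\theta:=\frac{2N}{N+\alpha}\in(1,2),\qquad q:=\theta\pu.$$
Then $\theta\pl=2$, and $q=\frac{2N}{N-2}$ if $N\geq3$. The embedding $H\subset L^m(\R^N)$ is continuous for $m\in[2,q]$ and compact for $m\in(2,q)$ \cite{Sta}.

We use the Hardy--Littlewood--Sobolev inequality and the positivity of the Riesz kernel \cite[Theorems 4.3 and 9.8]{LL}:
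\begin{equation}\label{eq_HLS}
\norm{I_\alpha*\varphi}_{\theta'}\leq C\norm\varphi_\theta,\qquad\int_{\R^N}(I_\alpha*\varphi)\varphi\,dx>0\quad\hbox{for }\varphi\in L^\theta(\R^N)\setminus\{0\},
\end{equation}
where $\theta'=\frac{2N}{N-\alpha}$. Splitting the kernel at $|x|=\lambda$ and using H\"older's inequality gives
\begin{equation}\label{eq_sup}
\norm{I_\alpha*\varphi}_\infty\leq C\big(\lambda^\alpha\norm\varphi_\infty+\lambda^{-\frac{N-\alpha}2}\norm\varphi_\theta\big)\quad\hbox{for every }\lambda>0.
\end{equation}
By density of compactly supported functions, it follows that $I_\alpha*\varphi\in C_0$ whenever $\varphi\in C_0\cap L^\theta$.

\begin{Remark}\label{rem_radial}
If $w\in C^1(\R^N)$ is radial and its distributional Laplacian is continuous, then
$$r^{N-1}w'(r)=\int_0^r\Delta w(\rho)\,\rho^{N-1}d\rho.$$
Hence $w\in C^2(\R^N)$, and $\Delta w\leq0$ at every local maximum point. If moreover $|\Delta w|\leq C|w|$ and $w\not\equiv0$, Gronwall's inequality shows that $w(0)\neq0$ and that all zeros of the profile are simple.
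\end{Remark}

From now on (f1)--(f3) are assumed.

\begin{Lemma}\label{lem_approx}
There are functions $F_n\in C_c^\infty(\R)$, vanishing on $[-\tau_n,\tau_n]$ with $\tau_n:=\frac1{2n}$, such that $F_n\to F$ and $f_n:=F_n'\to f$ locally uniformly. They satisfy \textnormal{(f2)} and \textnormal{(f3)} uniformly in $n$. If \textnormal{(f5)} holds, then $|f_n(t)|\leq C|t|$ for $|t|\leq1$, with $C$ independent of $n$.
\end{Lemma}

\claim{Proof}
Take $\chi$ smooth with $0\leq\chi\leq1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$. Put $\chi_n(t):=\chi(n|t|)(1-\chi(|t|/n))$, so that $|t\chi_n'(t)|\leq C$. Let $\eta_n\geq0$ be smooth, with integral one and support in $(1-\frac1{2n},1+\frac1{2n})$. Define
$$F_n(t):=\int\eta_n(\lambda)\,(\chi_nF)(\lambda t)\,d\lambda.$$
This function is smooth, and it vanishes for $|t|\leq\tau_n$ and for $|t|\geq4n$. Moreover
$$|F_n(t)|\leq\sup_{\frac12\leq\lambda\leq2}|F(\lambda t)|,\qquad|tf_n(t)|\leq C\sup_{\frac12\leq\lambda\leq2}\big(|\lambda tf(\lambda t)|+|F(\lambda t)|\big),$$
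which gives the uniform bounds. Clearly $f_n\to f$ uniformly on compact subsets of $\R\setminus\{0\}$. Near $0$ we have $|f_n(t)|+|f(t)|\leq C|t|^{\alpha/N}$, so the convergence is locally uniform on $\R$.
\QED

For $G\in\{F,F_1,F_2,\dots\}$ and $g:=G'$ we define
$$V_G(u):=I_\alpha*G(u),\qquad\mc D_G(u):=\int_{\R^N}V_G(u)G(u)\,dx,\qquad\mc J_G(u):=\tfrac12\norm u^2-\tfrac12\mc D_G(u),$$
$$\mc P_G(u):=\tfrac{N-2}2\norm{\nabla u}_2^2+\tfrac N2\mu\norm u_2^2-\tfrac{N+\alpha}2\mc D_G(u).$$
The \emph{Pohozaev set} and its sublevels are
$$\mc M_G:=\{u\in X\setminus\{0\}\mid\mc P_G(u)=0\},\qquad\mc M_G^c:=\{u\in\mc M_G\mid\mc J_G(u)\leq c\}.$$

\begin{Lemma}\label{lem_compact}
Suppose that either $G_j=G$ for all $j$, or $G_j=F_{n_j}$ with $n_j\to\infty$ and $G=F$. Put $g_j:=G_j'$. If $u_j\wto u$ and $\varphi_j\wto\varphi$ in $H$, then $G_j(u_j)\to G(u)$ in $L^\theta(\R^N)$, $\mc D_{G_j}(u_j)\to\mc D_G(u)$, and
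$$\int_{\R^N}V_{G_j}(u_j)g_j(u_j)\varphi_j\,dx\to\int_{\R^N}V_G(u)g(u)\varphi\,dx.$$
\end{Lemma}

\claim{Proof}
It suffices to argue along a subsequence, so we may assume that $u_j$ and $\varphi_j$ converge almost everywhere. Fix $m\in(2,q)$. By the uniform version of (f2)--(f3), for each $\varepsilon>0$,
$$|G_j(u_j)-G(u)|^\theta\leq\varepsilon\big(u_j^2+|u_j|^q+u^2+|u|^q\big)+C_\varepsilon\big(|u_j|^m+|u|^m\big).$$
The left-hand side tends to $0$ almost everywhere, and $u_j\to u$ in $L^m$. By generalized dominated convergence, the upper limit of its integral is at most $C\varepsilon$. So $G_j(u_j)\to G(u)$ in $L^\theta$. By \eqref{eq_HLS}, $V_{G_j}(u_j)\to V_G(u)$ in $L^{\theta'}$, and $\mc D_{G_j}(u_j)\to\mc D_G(u)$. Finally, $g_j(u_j)\varphi_j$ is bounded in $L^\theta$ by (f2) and H\"older's inequality. It converges almost everywhere, hence weakly in $L^\theta$, to $g(u)\varphi$.
\QED

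We shall use the function
$$\psi(t):=(N+\alpha)\int_t^1\rho^{N-1}(1-\rho^\alpha)\,d\rho,\qquad t\geq0.$$
It is positive for $t\neq1$, and $\psi(1)=\psi'(1)=0<\psi''(1)$.

\begin{Lemma}\label{lem_Poh}
\begin{itemize}
\item[(i)] If $u\in X$ and $\mc D_G(u)>0$, there is a unique $t(u)>0$ such that $\pi(u):=u_{t(u)}\in\mc M_G$. The maps $t(\cdot)$ and $\pi$ are continuous, and $\mc J_G(\pi(u))=\max_{t>0}\mc J_G(u_t)$.
\item[(ii)] If $u\in\mc M_G$ and $t>0$, then $\mc J_G(u_t)\leq\mc J_G(u)-\frac12\mc D_G(u)\psi(t)$.
\item[(iii)] For each $c>0$ there are $R,\delta>0$, independent of $G$, such that $\mc J_G(u)>0$, $\norm u\leq R$ and $\mc D_G(u)\geq\delta$ for all $u\in\mc M_G^c$.
\end{itemize}
\end{Lemma}

\claim{Proof}
Write $A=\norm{\nabla u}_2^2$, $B=\mu\norm u_2^2$ and $D=\mc D_G(u)$. Then
\begin{equation}\label{eq_dilation}
2\mc J_G(u_t)=t^{N-2}A+t^NB-t^{N+\alpha}D,
\end{equation}
\begin{equation}\label{eq_derivative}
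\frac{2\mc P_G(u_t)}t=2\frac d{dt}\mc J_G(u_t)=t^{N-1}\big[(N-2)At^{-2}+NB-(N+\alpha)Dt^\alpha\big].
\end{equation}
The bracket is strictly decreasing in $t$ and changes sign. This gives (i).

If $u\in\mc M_G$, then $y:=(N-2)A+NB=(N+\alpha)D$, and the bracket equals
$$(N-2)A(t^{-2}-t^\alpha)+NB(1-t^\alpha).$$
This is at least $y(1-t^\alpha)$ for $t<1$, and at most $y(1-t^\alpha)$ for $t>1$. Integrating from $t$ to $1$ gives (ii).

For (iii), the identity
\begin{equation}\label{eq_bound}
(N+\alpha)\mc J_G(u)-\mc P_G(u)=\tfrac{\alpha+2}2A+\tfrac\alpha2B
\end{equation}
gives $\mc J_G(u)>0$ and $\norm u\leq R$. Consequently $\int(u^2+|u|^q)\,dx\leq Cy$. This follows from the Sobolev inequality if $N\geq3$, and from $\norm u_q^q\leq C\norm{\nabla u}_2^{q-2}\norm u_2^2$ if $N=2$. By \eqref{eq_HLS} and (f2) we get $y=(N+\alpha)D\leq Cy^{1+\alpha/N}$. Since $y>0$, both $y$ and $D$ are bounded away from zero.
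\QED

\section{Existence of nodal solutions for the truncated problem}\label{sec_trunc}

Throughout this section $G=F_n$, $g=f_n$ and $\tau=\tau_n$. We omit the index $G$ and consider
\begin{equation}\label{eq_trunc}
-\Delta u+\mu u=V(u)g(u)\quad\hbox{in $\R^N$}.
\end{equation}
Every $u\in\mc M$ has $\mc D(u)>0$, and hence $\norm u_\infty>\tau$.

We count only oscillations that exceed the threshold $\tau$. Let $u\in X$, $k\geq0$ and $\sigma\in\{+1,-1\}$. A \emph{$(\sigma,k)$-chain} for $u$ is a set of radii $0\leq r_0<\dots<r_k$ with
$$\sigma(-1)^iu(r_i)>\tau,\qquad i=0,\dots,k.$$
A \emph{$k$-chain} is a $(\sigma,k)$-chain for some $\sigma$. The existence of a $(\sigma,k)$-chain is unaffected by dilations. Note that every $(k+1)$-chain contains both a $(+1,k)$-chain and a $(-1,k)$-chain.

Let $\Theta(t):=\operatorname{sign}(t)\max\{|t|-\tau,0\}$, and define the moment map $M=M_{k,n}:X\to\R^k$ by
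$$M(u):=\Big(\int_{\R^N}\Theta(u)\,|x|^ie^{-|x|}\,dx\Big)_{i=0,\dots,k-1}.$$
It is odd and continuous. For $k=0$ the condition $M(u)=0$ is void. Finally we set
\begin{equation}\label{eq_beta}
\beta_{k,n}:=\inf\{\mc J(u)\mid u\in\mc M,\ M(u)=0\}.
\end{equation}

\begin{Lemma}\label{lem_moments}
If $u\in X$, $\norm u_\infty>\tau$ and $M(u)=0$, then $u$ has a $k$-chain.
\end{Lemma}

\claim{Proof}
This is clear for $k=0$. Let $k\geq1$ and suppose that $u$ has no $k$-chain. Then the continuous function $\Theta(u)\not\equiv0$ changes sign exactly $j$ times, for some $j\leq k-1$. Choose radii $z_1<\dots<z_j$ separating its blocks of constant sign. The function $\Theta(u(r))\prod_{i=1}^j(r-z_i)$ has constant sign and is not identically zero. So its integral against $e^{-|x|}dx$ is nonzero. But this integral is a linear combination of the components of $M(u)$, a contradiction.
\QED

We now construct the descent map. For $u\in X$ and $s\geq0$ put
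$$T_su:=\big(1+s(-\Delta+\mu)\big)^{-1}\big(u+sV(u)g(u)\big).$$
For $s>0$ the resolvent is the convolution with a positive radial kernel of integral at most $1$, whose gradient is integrable. Thus $w=T_su$ belongs to $X\cap C^1$ and solves
\begin{equation}\label{eq_step}
\frac{w-u}s-\Delta w+\mu w=V(u)g(u).
\end{equation}

\begin{Proposition}\label{prop_descent}
Let $c>0$, and let $\delta$ be given by Lemma \ref{lem_Poh}. There exists $h>0$, depending on $c$ and $G$, such that the following hold for all $u\in\mc M^c$ and $s\in(0,h]$.
\begin{itemize}
\item[(i)] $|sV(u)g(u)|\leq\frac12|u|$ on $\R^N$, and $\mc D(T_su)\geq\delta/2$.
\item[(ii)] Setting $\Phi_s(u):=\pi(T_su)$ and $t=t(T_su)$, we have
\begin{equation}\label{eq_descent}
\mc J(\Phi_s(u))\leq\mc J(u)-\frac{t^{N-2}}{4s}\norm{T_su-u}_2^2-\frac\delta4\psi(t).
\end{equation}
The numbers $t(T_su)$ and $\norm{T_su}$ are bounded independently of $u$ and $s$.
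\item[(iii)] With $\Phi_0:=\mathrm{id}$, the map $\Phi:[0,h]\times\mc M^c\to\mc M^c$ is continuous.
\item[(iv)] If $T_su$ or $\Phi_s(u)$ has a $(\sigma,k)$-chain, then so does $u$.
\end{itemize}
\end{Proposition}

\claim{Proof}
Put $w:=T_su$ and $e:=\norm{w-u}_2$. All constants may depend on $c$ and $G$, but not on $u$ or $s$.

\smallskip
\textbf{Step 1.} \emph{The energy decreases before the dilation.}
By Lemma \ref{lem_Poh} and \eqref{eq_sup}, there is $K>0$ with $\norm{V(u)}_\infty\norm{g'}_\infty\leq K$ on $\mc M^c$. Take $h\leq\frac1{2K}$. Since $g(0)=0$, we have $|sV(u)g(u)|\leq\frac12|u|$, and therefore $\norm w_2\leq\frac32\norm u_2\leq C$.

The functions $G(u)$ and $G(w)$ vanish outside $\{|u|>\tau\}\cup\{|w|>\tau\}$, a set of measure at most $C$. Since $\theta<2$, it follows that $\norm{G(w)}_\theta\leq C$ and $\norm{G(w)-G(u)}_\theta\leq Ce$. Hence
\begin{equation}\label{eq_Lip}
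\mc D(w)\leq C,\qquad|\mc D(w)-\mc D(u)|+\big|\norm w_2^2-\norm u_2^2\big|\leq Ce.
\end{equation}
By the positivity in \eqref{eq_HLS} and Taylor's formula,
$$\mc D(w)-\mc D(u)\geq2\int V(u)\big(G(w)-G(u)\big)\,dx\geq2\int V(u)g(u)(w-u)\,dx-Ke^2.$$
Also $\frac12\norm w^2-\frac12\norm u^2\leq\langle w,w-u\rangle$. Testing \eqref{eq_step} with $w-u$, we obtain
\begin{equation}\label{eq_first}
\mc J(w)-\mc J(u)\leq-\frac{e^2}s+\frac K2e^2\leq-\frac{e^2}{2s}.
\end{equation}
In particular $\norm w^2=2\mc J(w)+\mc D(w)\leq C$ and $e^2\leq Cs$. For $h$ small, \eqref{eq_Lip} then gives $\mc D(w)\geq\delta/2$, which completes (i). By \eqref{eq_derivative}, $t(w)\leq\Lambda$ for some constant $\Lambda\geq1$.

\smallskip
\textbf{Step 2.} \emph{The dilation does not undo the gain.}
By \eqref{eq_dilation}, for every $v\in H$,
$$\mc J(v_t)=t^{N-2}\Big(\mc J(v)+\tfrac12(t^2-1)\mu\norm v_2^2-\tfrac12(t^{2+\alpha}-1)\mc D(v)\Big).$$
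We apply this to $v=w$ and $v=u$. For $0<t\leq\Lambda$, \eqref{eq_Lip}, \eqref{eq_first} and Young's inequality give
$$\mc J(w_t)-\mc J(u_t)\leq t^{N-2}\Big(-\frac{e^2}{2s}+C|t-1|e\Big)\leq-\frac{t^{N-2}}{4s}e^2+C's(t-1)^2.$$
On $[0,\Lambda]$ we have $\psi(t)\geq\kappa(t-1)^2$ for some $\kappa>0$. So for $h$ small the last term is at most $\frac\delta4\psi(t)$. Lemma \ref{lem_Poh}(ii) gives $\mc J(u_t)\leq\mc J(u)-\frac\delta2\psi(t)$. Choosing $t=t(w)$, we obtain (ii).

\smallskip
\textbf{Step 3.} \emph{Continuity.}
The map $u\mapsto G(u)$ is continuous from $H$ to $L^\theta$ and bounded in $L^\infty$. By \eqref{eq_sup} with $\lambda$ small, $u\mapsto V(u)$ is continuous into $L^\infty$. Hence $u\mapsto V(u)g(u)$ is continuous into $L^2$.

Let $\mc R_s:=(1+s(-\Delta+\mu))^{-1}$. By the Fourier transform, the operators $\mc R_s$ are contractions of $H$, strongly continuous in $s\geq0$. The operators $s\mc R_s:L^2\to H^1$ are norm continuous in $s$, with norm $O(\sqrt s)$. So $(s,u)\mapsto T_su$ is continuous, and (iii) follows from (ii) and Lemma \ref{lem_Poh}(i).

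\smallskip
\textbf{Step 4.} \emph{No chain is created.}
Let $z:=u+sV(u)g(u)$. By (i), $z$ has the same sign as $u$, and $z=u$ wherever $|u|\leq\tau$. Thus, for either sign, $\pm z(r)>\tau$ implies $\pm u(r)>\tau$.

Let $r_0<\dots<r_k$ be a $(\sigma,k)$-chain for $w$, and put $\sigma_i:=\sigma(-1)^i$. Let $U_i$ be the component of $\{r\geq0\mid\sigma_iw(r)>0\}$ containing $r_i$. These intervals are disjoint and ordered as the $r_i$. Since $w\in C_0$, the function $\sigma_iw$ attains its maximum over $U_i$ at some $\rho_i\in U_i$. By \eqref{eq_step} and Remark \ref{rem_radial},
$$\sigma_iz(\rho_i)=(1+s\mu)\sigma_iw(\rho_i)-s\sigma_i\Delta w(\rho_i)\geq\sigma_iw(r_i)>\tau.$$
So $\rho_0<\dots<\rho_k$ is a $(\sigma,k)$-chain for $u$. Since $\Phi_s(u)$ is a dilation of $w$, this proves (iv).
\QED

We can now solve \eqref{eq_trunc}, with an upper bound on the energy that does not depend on the truncation.

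\begin{Theorem}\label{th_trunc}
Assume \textnormal{(f1)--(f4)}, and let $k\geq0$ and $\sigma\in\{+1,-1\}$. There are $c_k>0$ and $n_k$ such that, for every $n\geq n_k$, equation \eqref{eq_trunc} has a solution $u\in\mc M\cap C^2(\R^N)$ with
$$\beta_{k,n}\leq\mc J(u)\leq c_k,\qquad\sigma u(0)>0,$$
whose profile has exactly $k$ zeros, all simple.
\end{Theorem}

\claim{Proof}
\textbf{Step 1.} \emph{The initial family.}
For $a=(a_0,\dots,a_k)$ in the unit sphere $S^k\subset\R^{k+1}$, define
$$v^a(x):=L_k\max\{1-|x|^2,0\}\sum_{i=0}^ka_i|x|^{2i}.$$
We fix $L_k$ so large that $\norm{v^a}_\infty>\max\{t_+,|t_-|\}$ for all $a\in S^k$. Then $v^a$ takes at least one of the values $t_+,t_-$. By (f4) and \eqref{eq_HLS}, $\mc D_F(v^a)>0$ for all $a$.

The sphere is compact, and $\mc D_{F_n}(v^a)\to\mc D_F(v^a)$ uniformly in $a$. So for $n\geq n_k$ the numbers $\mc D_{F_n}(v^a)$ are bounded below by a positive constant independent of $n$ and $a$. By \eqref{eq_dilation} there is $c_k$, independent of $n$, with
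$$\gamma(a):=\pi(v^a)\in\mc M^{c_k}\quad\hbox{for all }a\in S^k.$$

Consider the hemisphere $Q:=\{a\in S^k\mid\sigma a_0\geq0\}$. It is a $k$-dimensional disc with boundary $\partial Q=\{a\in S^k\mid a_0=0\}$.

Suppose that $v^a$ has a $(\sigma',k)$-chain $r_0<\dots<r_k$. Then the nonzero polynomial $\sum a_iy^i$ has a root in each of the $k$ intervals $(r_{i-1}^2,r_i^2)$, and hence no other root. In particular it does not vanish on $[0,r_0^2]$, so $\sigma'a_0>0$. We conclude that
\begin{equation}\label{eq_initial}
\begin{aligned}
&v^a\hbox{ has no $(-\sigma,k)$-chain if }a\in Q,\\
&v^a\hbox{ has no $k$-chain if }a\in\partial Q.
\end{aligned}
\end{equation}

\smallskip
\textbf{Step 2.} \emph{The degree argument.}
Take $h$ from Proposition \ref{prop_descent} with $c=c_k$, and let $\Phi^j$ be the $j$-th iterate of $\Phi_h$. We claim that for each $j\geq1$ there is $a^j\in Q$ with
\begin{equation}\label{eq_zero}
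M\big(\Phi^j(\gamma(a^j))\big)=0.
\end{equation}
There is nothing to prove if $k=0$. For $k\geq1$, we deform $a\mapsto v^a$ into $a\mapsto\Phi^j(\gamma(a))$ on $\partial Q$. First we dilate $v^a$ by the factor $1-\lambda+\lambda t(v^a)$, $\lambda\in[0,1]$. Then we follow $\Phi_s(\Phi^i(\gamma(a)))$, $s\in[0,h]$, for $i=0,\dots,j-1$ in turn.

Every function met along the way has sup norm larger than $\tau$. By \eqref{eq_initial} and Proposition \ref{prop_descent}(iv), none has a $k$-chain. So $M$ never vanishes along the deformation, by Lemma \ref{lem_moments}. Hence $M\circ\Phi^j\circ\gamma:\partial Q\to\R^k\setminus\{0\}$ is homotopic to the odd map $a\mapsto M(v^a)$.

By Borsuk's theorem, a continuous odd map $S^{k-1}\to\R^k\setminus\{0\}$ is not null-homotopic. Therefore $M\circ\Phi^j\circ\gamma$ vanishes somewhere on $Q$, as claimed.

\smallskip
\textbf{Step 3.} \emph{An almost stationary sequence.}
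Consider the finite orbit $\Phi^i(\gamma(a^j))$, $0\leq i\leq j$. By \eqref{eq_initial} and Proposition \ref{prop_descent}(iv), none of its elements has a $(-\sigma,k)$-chain. By \eqref{eq_zero}, Lemma \ref{lem_moments} and \eqref{eq_beta}, its last element has a $(\sigma,k)$-chain and energy at least $\beta_{k,n}$. By Proposition \ref{prop_descent}(ii) and (iv), the same is then true of all the earlier elements.

The energies along the orbit lie in $(0,c_k]$. So the orbit contains an element $u_j$, other than the last, with
$$\mc J(u_j)-\mc J(\Phi_h(u_j))\leq c_k/j.$$
Put $w_j:=T_hu_j$. Since $\Phi_h(u_j)$ is a dilation of $w_j$, the function $w_j$ has a $(\sigma,k)$-chain and no $(-\sigma,k)$-chain. By \eqref{eq_descent},
\begin{equation}\label{eq_almost}
t(w_j)\to1,\qquad\norm{w_j-u_j}_2\to0.
\end{equation}

Let $g$ be supported in $[-L,L]$. By Proposition \ref{prop_descent}(i), for every $u\in\mc M^{c_k}$,
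$$\norm{\Phi_h(u)}_\infty\leq\norm{u+hV(u)g(u)}_\infty\leq\max\{\norm u_\infty,\tfrac32L\}.$$
Thus $u_j$ is bounded in $L^\infty$. As the resolvent kernel has an integrable gradient, $w_j$ is bounded in $W^{1,\infty}(\R^N)$.

\smallskip
\textbf{Step 4.} \emph{Convergence.}
Both $u_j$ and $w_j$ are bounded in $H$. By \eqref{eq_almost}, along a subsequence they have the same weak limit $u$. Equation \eqref{eq_step} reads
$$\langle w_j,\varphi\rangle=\int V(u_j)g(u_j)\varphi\,dx-\frac1h\int(w_j-u_j)\varphi\,dx,\qquad\varphi\in H.$$
By Lemma \ref{lem_compact}, $u$ solves \eqref{eq_trunc}. Taking $\varphi=w_j$ and using the same lemma, we get $\norm{w_j}\to\norm u$. So $w_j\to u$ in $H$, and by \eqref{eq_almost} also $\Phi_h(u_j)\to u$ in $H$. Hence
$$\mc P(u)=0,\qquad\mc D(u)\geq\delta,\qquad\beta_{k,n}\leq\mc J(u)\leq c_k.$$
The $w_j$ are uniformly Lipschitz and converge in $L^2$, so they converge uniformly. In particular $u\in X$, and thus $u\in\mc M$.

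By \eqref{eq_trunc}, $\Delta u$ is continuous and $|\Delta u|\leq C|u|$. By Remark \ref{rem_radial}, $u\in C^2$, $u(0)\neq0$ and all zeros of $u$ are simple.

\smallskip
\textbf{Step 5.} \emph{Counting the zeros.}
For $j$ large, $u$ has the signs $\sigma,-\sigma,\dots,\sigma(-1)^k$ at the points of a $(\sigma,k)$-chain for $w_j$. So $u$ has at least $k$ zeros.

At a maximum point of $|u|$ in a nodal interval, \eqref{eq_trunc} gives $0<\mu|u|\leq|V(u)||g(u)|$. Hence $|u|>\tau$ at that point, and every nodal interval contributes a point to a chain. If $u$ had more than $k$ zeros, or exactly $k$ zeros and $\sigma u(0)<0$, it would therefore have a $(-\sigma,k)$-chain. By uniform convergence so would $w_j$ for $j$ large, contrary to Step 3.
\QED

\section{Existence of infinitely many solutions}\label{sec_infinite}

To distinguish the solutions in the limit $n\to\infty$, we need the levels \eqref{eq_beta} to diverge uniformly with respect to the truncation.

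\begin{Proposition}\label{prop_levels}
For every $c>0$ there is $k_0$ such that $\beta_{k,n}\geq c$ whenever $k,n\geq k_0$.
\end{Proposition}

\claim{Proof}
Otherwise there are $k_j,n_j\to\infty$ and $u_j\in\mc M_{F_{n_j}}^c$ with $M_{k_j,n_j}(u_j)=0$. By Lemma \ref{lem_Poh}(iii) we may assume $u_j\wto u$ in $H$. Lemma \ref{lem_compact} gives $\mc D_F(u)\geq\delta$, so $u\neq0$.

The function $\Theta$ associated with the threshold $\tau_{n_j}$ satisfies $|\Theta(t)-t|\leq\tau_{n_j}\to0$. Passing to the limit in each moment, we find
$$\int_{\R^N}u\,|x|^ie^{-|x|}\,dx=0\quad\hbox{for all }i\geq0.$$
The function $\zeta\mapsto\int_0^\infty u(r)r^{N-1}e^{-\zeta r}\,dr$ is holomorphic for $\operatorname{Re}\zeta>0$, and it vanishes with all its derivatives at $\zeta=1$. It is therefore identically zero. Injectivity of the Laplace transform gives $u=0$, a contradiction.
\QED

The next result removes the truncation. It does not need (f5).

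\begin{Proposition}\label{prop_limit}
Let $c>0$ and, for all large $n$, let $u_n\in\mc M_{F_n}^c$ solve \eqref{eq_trunc} with $G=F_n$. Then, along a subsequence,
$$u_n\to u\ \hbox{ in $H$, in $L^\infty$ and in $C^1_{loc}$},\qquad V_{F_n}(u_n)\to V_F(u)\ \hbox{ in $L^\infty$}.$$
The limit $u\in\mc M_F\cap C^2(\R^N)$ solves \eqref{eq_main}, $V_F(u)\in C_0$, and $\mc J_{F_n}(u_n)\to\mc J_F(u)$.
\end{Proposition}

\claim{Proof}
\textbf{Step 1.} \emph{Convergence in $H$.}
By Lemma \ref{lem_Poh}(iii) we may assume $u_n\wto u$. Lemma \ref{lem_compact} shows that $u$ solves \eqref{eq_main}, that $\mc D_F(u)\geq\delta$, and that
$$\norm{u_n}^2=\int V_{F_n}(u_n)f_n(u_n)u_n\,dx\to\int V_F(u)f(u)u\,dx=\norm u^2.$$
Hence $u_n\to u\neq0$ in $H$, $\mc P_F(u)=0$, and the energies converge.

\smallskip
\textbf{Step 2.} \emph{A uniform bound.}
Let $S_n:=\norm{u_n}_\infty=|u_n(x_n)|$, and suppose that $S_n\to\infty$ along a subsequence. Put
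$$\lambda_n:=S_n^{-q/N},\qquad v_n(y):=S_n^{-1}u_n(x_n+\lambda_ny).$$
We apply \eqref{eq_sup} with $\lambda=\lambda_n$. Since $\pu=\frac{q(N+\alpha)}{2N}$, this gives
$$\norm{V_{F_n}(u_n)}_\infty\leq C\big(\lambda_n^\alpha S_n^{\pu}+\lambda_n^{-\frac{N-\alpha}2}\big)=2CS_n^{q-\pu}.$$
As $\norm{f_n(u_n)}_\infty\leq CS_n^{\pu-1}$ and $q(N-2)\leq2N$, the equation yields
$$\norm{\Delta v_n}_\infty\leq\mu\lambda_n^2+C\lambda_n^2S_n^{q-2}=\mu\lambda_n^2+CS_n^{\frac{q(N-2)}N-2}\leq C.$$
Since $\norm{v_n}_\infty=|v_n(0)|=1$, the $v_n$ are uniformly Lipschitz, and $\int_{B_1}|v_n|^q\,dy$ is bounded away from zero. On the other hand,
$$\int_{B_1}|v_n|^q\,dy=\int_{B_{\lambda_n}(x_n)}|u_n|^q\,dx\to0,$$
because $u_n$ converges in $L^q$. This contradiction shows that $S_n$ is bounded.

\smallskip
\textbf{Step 3.} \emph{Conclusion.}
By \eqref{eq_sup}, the potentials $V_{F_n}(u_n)$, and hence the functions $\Delta u_n$, are bounded in $L^\infty$. So $u_n$ is bounded in $C^{1,1/2}(\R^N)$. Together with the convergence in $L^2$, this gives convergence in $L^\infty$ and in $C^1_{loc}$, and $u\in C_0$.

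It follows that $F_n(u_n)\to F(u)$ in $L^\infty\cap L^\theta$. By \eqref{eq_sup}, the potentials converge uniformly to $V_F(u)\in C_0$. Finally $\Delta u$ is continuous, so $u\in C^2$ by Remark \ref{rem_radial}.
\QED

\claim{Proof of Theorem \ref{th_infinite}}
Fix $k$ and $\sigma$. Apply Proposition \ref{prop_limit} to the solutions given by Theorem \ref{th_trunc}, and call the limit $u_k^\sigma$. It is a nontrivial radial solution of \eqref{eq_main} satisfying \eqref{eq_Poh}. It is a pointwise limit of functions with $k$ sign changes, so it changes sign at most $k$ times. Moreover
$$\mc J_F(u_k^\sigma)\geq\liminf_{n\to\infty}\beta_{k,n},$$
and the right-hand side tends to $+\infty$ with $k$, by Proposition \ref{prop_levels}. We take $u_k:=u_k^{+1}$.
\QED

\section{Number of nodes}\label{sec_nodes}

It remains to show that, under (f5), no zero is lost in the limit $n\to\infty$.

\claim{Proof of Theorem \ref{th_nodes}}
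Clearly (c) implies (b). To see that (b) implies (a), suppose that $F\equiv0$ on $(-\infty,0]$. Testing \eqref{eq_main} with $\min\{u,0\}$ shows that every weak solution is nonnegative. Likewise, every weak solution is nonpositive if $F\equiv0$ on $[0,\infty)$.

Now assume (a). Let $u=u_k^\sigma$ be the solution constructed in the proof of Theorem \ref{th_infinite}, and let $u_n\to u$ be the approximating solutions. These functions are uniformly bounded. By (f5) and Lemma \ref{lem_approx} there is $C_1$ such that
$$|f(u)|\leq C_1|u|,\qquad|f_n(u_n)|\leq C_1|u_n|.$$
In particular $|\Delta u|\leq C|u|$. By Remark \ref{rem_radial}, $u(0)\neq0$ and all zeros of $u$ are simple.

By Proposition \ref{prop_limit} there is $R_0$ such that, for $n$ large,
$$C_1|V_F(u)|\leq\frac\mu2,\qquad C_1|V_{F_n}(u_n)|\leq\frac\mu2\qquad\hbox{for }r\geq R_0.$$
Let $w$ denote either $u$ or $u_n$. Then $w\Delta w\geq\frac\mu2w^2$ for $r\geq R_0$, so $|w|$ has no positive local maximum there. If $w$ vanished at some $z\geq R_0$, this zero would be simple. Since $w\in C_0$, the function $|w|$ would then have a positive maximum in $(z,\infty)$, which is impossible. Thus all zeros of $u$ and of $u_n$ lie in $(0,R_0)$.

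On $[0,R_0]$ we have $u_n\to u$ in $C^1$. The limit has only simple zeros and does not vanish at the endpoints. Hence, for $n$ large, $u$ has as many zeros as $u_n$, namely $k$, and $u(0)$ has the sign $\sigma$ of $u_n(0)$. This proves (c). The Pohozaev identity and the divergence of the energies were established in Section \ref{sec_infinite}.
\QED

\begin{Remark}
Without \textnormal{(f5)}, nodal regions of small amplitude might disappear as $n\to\infty$. In that case we prove only the upper bound on the number of sign changes in Theorem \ref{th_infinite}, and we do not claim that the solutions $u_k$ change sign. Also, Proposition \ref{prop_descent}(iv) uses the sign of the Laplacian at a \emph{local} maximum, so the proof does not cover the fractional Laplacian.
\end{Remark}

\end{document}
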